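\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{Thm}[Pro]{Theorem}
\newtheorem{Lem}[Pro]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}

\title{Prym varieties of abelian coverings of a hyperelliptic curve and products of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $H$ be a hyperelliptic curve of genus $g\geq 2$ over an algebraically closed field, and let $f:C\to H$ be an \'etale Galois covering of degree $n\geq 2$. Our curves are smooth, projective and connected. The Prym variety $P=P(C/H)$ is the largest abelian subvariety of $JC$ on which the norm map $\Nm_f:JC\to JH$ vanishes. Its dimension is $(n-1)(g-1)$, and we write $\Xi$ for the polarization that it inherits from $JC$. Isomorphisms of abelian varieties are not required to respect polarizations.

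When the Galois group is cyclic, with generator $\sigma$, the hyperelliptic involution lifts to an involution $j$ of $C$. Pulling back from $C_0=C/\langle j\rangle$ and $C_1=C/\langle j\sigma\rangle$ and adding gives a homomorphism
$$\psi:JC_0\times JC_1\longrightarrow P.$$
Over $\CC$ it was shown to be an isomorphism by Mumford \cite{Mum} for $n=2$, by Ries \cite{Ries} for $n$ an odd prime, and by Ortega \cite{Ort} for all $n$ not divisible by $4$. Lange and Ortega \cite{LO} obtain an isomorphism for $n=4$ too, but assert that $\psi$ is not an isomorphism in general. Accordingly, recent work uses only an isogeny when $4$ divides $n$ (\cite{BNOS}, \S3).

This note has two main results.

\medskip
\noindent\emph{a) The map $\psi$ is an isomorphism for every $n$ and in every characteristic} (Theorem \ref{main}). In particular the assertion of \cite{LO} just mentioned is incorrect. Section 3 gives a second proof over $\CC$, which also computes the degree of $\psi$ for ramified dihedral coverings of $\PP^1$.

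\medskip
\noindent\emph{b) If $H$ is a very general complex hyperelliptic curve and $f$ is abelian, then $P$ is isomorphic to a product of Jacobians if and only if $f$ is cyclic. In all other cases $P$ is not even isomorphic to its dual} (Theorem \ref{converse}). Examples in Section 6 show that ``very general'' cannot be replaced here by ``general'', nor ``abelian'' by ``Galois''.

\section{Decomposition of the Prym variety}

In this section $f$ is cyclic and the characteristic is arbitrary; it may divide $2n$. Let $\iota$ be the hyperelliptic involution, and embed $H$ in $JH$ by means of a fixed point of $\iota$. Then $\iota$ is the restriction of $-1$, and $f$ is the pull-back of a separable isogeny $J'\to JH$ (\cite{Serre}, Ch.~VI). The involution $(\iota,-1)$ of $H\times J'$ preserves $C$, and so defines a lift $j$ of $\iota$ with $j^2=1$ and $j\sigma j=\sigma^{-1}$. The other lifts $j\sigma^\nu$ satisfy the same relations, and any one of them may be taken as $j$. Thus the dihedral group $D_n=\langle j,\sigma\rangle$ acts on $C$ with quotient $\PP^1$. We let it act on $JC$ by direct image of divisors.

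Put $j_0=j$ and $j_1=j\sigma$. For $\nu=0,1$ let $f_\nu:C\to C_\nu$ be the quotient by $j_\nu$ and $\Nm_\nu$ its norm map, so that $f_\nu^*\Nm_\nu=1+j_\nu$ and $\Nm_\nu f_\nu^*=2$. With $\Sigma=1+\sigma+\cdots+\sigma^{n-1}=f^*\Nm_f$ we have
$$Y:=f^*JH=\im\Sigma,\qquad P=\im(1-\sigma),$$
and $P$ is the largest abelian subvariety killed by $\Sigma$. Along with $\psi(x,y)=f_0^*x+f_1^*y$ we consider
$$\rho:JC\longrightarrow JC_0\times JC_1,\qquad \rho(z)=(\Nm_0z,-\Nm_1z).$$

\begin{Pro}\label{isog}
The map $\rho$ vanishes on $Y$, the map $\psi$ is an isogeny onto $P$, and
\begin{equation}\label{factor}
\psi\circ\rho=j\circ(1-\sigma).
\end{equation}
\end{Pro}

\begin{proof}
We have $\psi\rho=(1+j)-(1+j\sigma)$, which is \eqref{factor}. The sum of all the elements of $D_n$ acts on $JC$ through $J\PP^1=0$. Hence
$$(1+j_\nu)\Sigma=\Sigma(1+j_\nu)=0 .$$
As $f_\nu^*$ has finite kernel, the vanishing of the first product gives $\Nm_\nu(Y)=0$. That of the second gives $\im\psi\subset P$, as in \cite{Ort} (Prop.~2.4). By \eqref{factor} the image of $\psi$ contains $j(P)=P$. Finally, if $\psi(x,y)=0$, the point $f_0^*x=-f_1^*y$ is fixed by $D_n$, and is therefore killed by $2n$. So $(x,y)$ is killed by $4n$, and $\Ker\psi$ is finite.
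\end{proof}

Note that this proof does not use that $f$ is \'etale.

\begin{Thm}\label{main}
For every $n\geq2$ the map $\psi:JC_0\times JC_1\to P$ is an isomorphism of abelian varieties. Its inverse sends $j(1-\sigma)z$ to $(\Nm_0z,-\Nm_1z)$, for $z\in JC$.
\end{Thm}

\begin{proof}
By the lemma below, $j(1-\sigma)$ induces an isomorphism $JC/Y\to P$. By Proposition \ref{isog} this isomorphism is the composite
$$JC/Y\stackrel{\rho}{\longrightarrow}JC_0\times JC_1\stackrel{\psi}{\longrightarrow}P,$$
and the three varieties have the same dimension. Both arrows are thus isogenies of degree $1$.
\end{proof}

\begin{Lem}\label{fix}
The scheme-theoretic kernel of $1-\sigma$ on $JC$ is $Y$.
\end{Lem}

\begin{proof}
For closed points this is the classical descent of invariant line bundles, which is also used in \cite{Ort} (Lemme 2.1). We carry it out over a base. Clearly $Y\subset\Ker(1-\sigma)$. A sufficiently small affine open subscheme $\Spec R$ of $\Ker(1-\sigma)$ corresponds to a line bundle $F$ on $C_R$, of degree $0$ on the fibres, admitting an isomorphism $\varphi:\sigma^*F\to F$. The $n$-fold composite
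$$\varphi\circ\sigma^*\varphi\circ\cdots\circ(\sigma^{n-1})^*\varphi$$
is an automorphism of $F$, hence multiplication by a unit $a$ of $R$. Over $R'=R[t]/(t^n-a)$ the $n$-fold composite of $t^{-1}\varphi$ is the identity. So $t^{-1}\varphi$ is a descent datum for the \'etale Galois covering $C_{R'}\to H_{R'}$, and $F_{R'}$ is the pull-back of a line bundle of degree $0$ on $H_{R'}$. The map $\Spec R'\to JC$ therefore factors through $Y$. Since $R'$ is faithfully flat over $R$, so does $\Spec R\to JC$.
\end{proof}

\section{The polarization}

From now on the ground field is $\CC$. We first recall the kernel of $\phi_\Xi:P\to\widehat P$. For any covering $f:C\to H$ of degree $n$, put $Y=f^*JH$ and $B=\Ker f^*$. Let $B^\perp$ be the orthogonal of $B$ in $JH[n]$ for the Weil pairing $e_n$. Then $B\subset B^\perp$ and
\begin{equation}\label{kerpol}
\Ker\phi_\Xi=P\cap Y=f^*(B^\perp)\simeq B^\perp/B,\qquad \deg\phi_\Xi=n^{2g}/|B|^2 .
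\end{equation}
See \cite{BL} (12.1.4 and 12.3.1) and \cite{Mum2} (\S23, Lemma 2), or the proof of Prop.~2.1 in \cite{Ort}. The group $B$ is the character group of the largest abelian \'etale covering of $H$ through which $f$ factors.

Return to the dihedral situation, and identify each Jacobian with its dual. The dual of $f_\nu^*$ is $\Nm_\nu$, so that
\begin{equation}\label{matrix}
\phi_{\psi^*\Xi}=(\Nm_0,\Nm_1)\circ\psi=
\begin{pmatrix}2&\Nm_0f_1^*\\ \Nm_1f_0^*&2\end{pmatrix}.
\end{equation}
This is the matrix found in \cite{Ort} (\S3). By Theorem \ref{main} it describes $(P,\Xi)$ for all $n$. Computing its degree gives a proof of that theorem without Lemma \ref{fix}, and allows $f$ to ramify.

Suppose then only that $D_n$ acts faithfully on $C$, with $C/D_n=\PP^1$ and $C/\langle\sigma\rangle=H$. Stabilizers of points are cyclic, so each is generated by some $j\sigma^\nu$ or is contained in $\langle\sigma\rangle$. Hence the branch points of $f$ form $s\geq 0$ pairs of distinct points exchanged by $\iota$. Let $m_1,\ldots,m_s$ be the corresponding ramification indices.

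\begin{Pro}\label{ram}
The isogeny $\psi:JC_0\times JC_1\to P$ has degree
$$\frac{m_1\cdots m_s}{\lcm(m_1,\ldots,m_s)},$$
which is $1$ for $s=0$. It is an isomorphism if and only if the $m_i$ are pairwise coprime.
\end{Pro}

\begin{proof}
The maps $(\Nm_0,\Nm_1)$ and $\rho$ differ by an automorphism of $JC_0\times JC_1$. Hence \eqref{matrix} and \eqref{factor} give
$$(\deg\psi)^2\deg\phi_\Xi=\deg\phi_{\psi^*\Xi}=\deg(\rho|_P)\deg\psi=\deg\big((1-\sigma)|_P\big).$$
An $n$-th root of unity $\zeta\neq1$ is an eigenvalue of $\sigma$ on $H_1(C,\CC)$ with multiplicity
$$2g-2+2\,\#\{i\mid \zeta^{n/m_i}\neq1\},$$
as one sees from the Euler characteristic of the associated local system of rank one. The product of $1-\zeta$ over the $d$-th roots of unity $\zeta\ne1$ is $d$. So its product over the $n$-th roots of unity with $\zeta^{n/m_i}\neq1$ is $m_i$, and
$$\deg\big((1-\sigma)|_P\big)=n^{2g-2}(m_1\cdots m_s)^2.$$
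The stabilizers in $\langle\sigma\rangle$ generate the subgroup of order $m=\lcm(m_1,\ldots,m_s)$. Thus $|B|=n/m$, and $\deg\phi_\Xi=n^{2g-2}m^2$ by \eqref{kerpol}. The formula follows.
\end{proof}

Since the case $s=0$ contradicts \cite{LO}, we indicate a step of that paper which fails. We refer to the arXiv text, whose Theorem 4.1 treats $n=2^rm$ with $m$ odd and $r\ge 2$, and in which our $j$ is called $\tau$. The proof of its Corollary 4.3 compares two addition maps by means of an isogeny $h$ induced by $1+\tau\sigma^m$. The triangle used there would commute only if $1+\tau\sigma^m$ were the identity on the source of $h$, a non-zero abelian subvariety of $JC$. This is impossible, as $\tau\sigma^m$ is an automorphism.

\section{Abelian coverings}

Let now $f:C\to H$ be \'etale, with abelian Galois group $A$. Put $V=H_1(H,\ZZ)$ and regard $JH$ as the group of unitary characters of $V$. Then $B=\Ker f^*$ is the character group of the quotient $A$ of $V$, and we have the eigenspace decomposition
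$$L:=H_1(C,\CC)=\bigoplus_{\chi\in B}L_\chi,\qquad \dim L_\chi=2g-2\quad\text{for }\chi\neq1 .$$
For a non-trivial cyclic subgroup $Z\subset B$, let $Q_Z\subset P$ be the abelian subvariety whose complex homology is the sum of the $L_\chi$ with $\chi$ generating $Z$. The addition map $\prod Q_Z\to P$ is an isogeny.

Fix a prime $p$ dividing $n$. Let $B_p$ be the Sylow $p$-subgroup of $B$, let $U=B[p]$, and let $r$ be the dimension of $U$ over $\mathbb F_p$. We write $P_p$ for the sum of the $Q_Z$ with $Z\subset B_p$. For such a $Z$, put $\epsilon_Z=1$ if the line $Z[p]$ is orthogonal to $U$ for $e_p$, and $\epsilon_Z=0$ otherwise. When $g=2$ and $A=(\ZZ/3)^2$, this is the distinction between isotropic and non-isotropic coverings made by Bor\'owka and Shatsila \cite{BS}, who compute the polarizations of the $Q_Z$ in that case.

\begin{Pro}\label{inter}
We have $|P_p\cap Y|=|B_p|^{2g-2}$, and $|Q_Z\cap Y|=p^{2g-r-\epsilon_Z}$ for every non-trivial cyclic subgroup $Z\subset B_p$.
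\end{Pro}

\begin{proof}
A subgroup $B'\subset B$ defines an intermediate covering $f':C'\to H$ with $\Ker f'^*=B'$. Let $q:C\to C'$ be the projection and put $Y'=f'^*JH$. The kernel of $q^*$ has order $[B:B']$, so it equals $f'^*B$ and lies in $Y'$. For every abelian subvariety $X\subset JC'$ we get
\begin{equation}\label{push}
q^*X\cap Y=q^*(X\cap Y').
\end{equation}
Take first $B'=B_p$ and $X=P(C'/H)$, so that $q^*X=P_p$. By \eqref{kerpol} the group $X\cap Y'$ has order $|B_p|^{2g-2}$, whereas $\Ker q^*$ has order prime to $p$. This proves the first formula.

Take next $B'=Z=\langle\eta\rangle$, of order $m$, and let $\sigma$ generate the Galois group of $f'$. Let $X$ be the neutral component of $\Ker\Phi_m(\sigma)$, where $\Phi_m$ is the cyclotomic polynomial. Then $q^*X=Q_Z$. By Lemma \ref{fix}, $X\cap Y'$ is the kernel of $1-\sigma$ on $X$. As $\Phi_m(1)=p$, this kernel is killed by $p$ and has order $p^{2g-2}$. By \eqref{kerpol} it lies in $f'^*(Z^\perp)\simeq Z^\perp/Z$, the orthogonal being taken in $JH[m]$. Since $Z^\perp$ is the direct sum of $Z$ and a group $(\ZZ/m)^{2g-2}$, we conclude that
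$$X\cap Y'=f'^*\Pi,\qquad\text{where }\Pi=Z^\perp[p].$$
For $x\in JH[p]$ we have $e_m(x,\eta)=e_p(x,\frac mp\eta)$. Thus $\Pi$ is the hyperplane of $JH[p]$ orthogonal to $Z[p]$, and $\dim(\Pi\cap U)=r-1+\epsilon_Z$. By \eqref{push}, $Q_Z\cap Y=f^*\Pi\simeq\Pi/(\Pi\cap U)$, which has the stated order.
\end{proof}

By a \emph{very general} hyperelliptic curve we mean one outside a countable union of proper closed subvarieties of the moduli space of hyperelliptic curves. In what follows this union does not depend on the covering.

\begin{Thm}\label{converse}
Let $H$ be a very general complex hyperelliptic curve of genus $g\geq2$, and let $C\to H$ be an \'etale covering with abelian Galois group $A$. The following are equivalent:

a) $A$ is cyclic;

b) $P$ is isomorphic to a product of Jacobians;

c) $P$ admits a principal polarization;

d) $P$ is isomorphic to $\widehat P$.

\noindent More precisely, if the Sylow $p$-subgroup of $A$ is not cyclic, then $p$ divides the degree of every isogeny $\widehat P\to P$.
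\end{Thm}

\begin{proof}
Theorem \ref{main} shows that a) implies b), and clearly b) implies c) and c) implies d). It remains to prove the last assertion. Suppose that $r\geq2$ and that $u:\widehat P\to P$ is an isogeny of degree prime to $p$. Put $\alpha=u\circ\phi_\Xi$. By \eqref{kerpol} the groups $\Ker\alpha$ and $P\cap Y$ have the same Sylow $p$-subgroup.

By part a) of Lemma \ref{endo} below, $\alpha$ preserves every $Q_Z$. So its degree on $P_p$ is the product of its degrees on the $Q_Z$ with $Z\subset B_p$. By Proposition \ref{inter} the $p$-adic valuation of $\deg(\alpha|_{Q_Z})$ is
$$d_Z=2g-r-\epsilon_Z .$$
Part b) of Lemma \ref{endo} shows that $d_Z$ is even. Hence $\epsilon_Z\equiv r \pmod 2$, and the numbers $\epsilon=\epsilon_Z$ and $d=d_Z$ do not depend on $Z$. Write $|B_p|=p^b$, and let $N$ be the number of non-trivial cyclic subgroups of $B_p$. Comparing valuations, we obtain from Proposition \ref{inter}
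\begin{equation}\label{count}
Nd=(2g-2)\,b .
\end{equation}
The group $U$ contains $(p^r-1)/(p-1)>r$ of these subgroups, and each of the $b-r$ steps of a composition series from $U$ to $B_p$ adds at least one. Thus $N>b$, and \eqref{count} gives $0<d<2g-2$.

If some $Z\subset B_p$ has order at least $3$, then $2g-2$ divides $d$ by Lemma \ref{endo}~b), a contradiction. Otherwise $B_p=(\ZZ/2)^r$, so $N=2^r-1$ and $b=r$. Since $2g-2=d+r+\epsilon-2$, equation \eqref{count} becomes
$$(2^r-1-r)\,d=r\,(r+\epsilon-2),\qquad\text{with } d\geq2 .$$
For $r=2$ we have $\epsilon=0$, and the right side vanishes while the left does not. For $r\geq3$ we have $2^r-1-r>\binom r2$, so the left side exceeds $r(r-1)$ while the right does not. This contradiction completes the proof.
\end{proof}

\begin{Lem}\label{endo}
Let $H$ be very general, and let $Z,Z'$ be non-trivial cyclic subgroups of $B$.

a) If $Z\neq Z'$, then $\Hom(Q_Z,Q_{Z'})=0$.

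b) The degree of every isogeny $Q_Z\to Q_Z$ is a square. If $|Z|\geq3$, it is the $(2g-2)$-th power of an integer.
\end{Lem}

The next section is devoted to the proof of this lemma.

\section{The endomorphisms}

We use the action of lifted Dehn twists on the spaces $L_\chi$, as in Looijenga's study \cite{Loo} of Prym representations of the full mapping class group. Here only twists that commute with $\iota$ are available. A related result, the simplicity of $JC_0$ for a generic cyclic covering of odd prime degree, is due to Naranjo, Ortega, Pirola and Spelta \cite{NOPS}.

Let $W\subset\PP^1$ be the branch locus of $H\to\PP^1$. Take an embedded arc which joins two points of $W$ and avoids the others. Its inverse image $\gamma\subset H$ is a simple closed curve, which we orient and call a \emph{symmetric loop}. Define
$$t_\gamma(x)=\sum_{\tilde\gamma}(x\cdot\tilde\gamma)\,\tilde\gamma,\qquad x\in L,$$
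the sum being over the components of $f^{-1}(\gamma)$. This operator is defined over $\ZZ$, commutes with $A$, and has square zero. Let $\cA$ be the $\CC$-algebra generated by all the $t_\gamma$.

\begin{Lem}\label{commute}
If $H$ is very general, every endomorphism of $JC$ commutes with $\cA$.
\end{Lem}

\begin{proof}
Let $T$ be the space of ordered $(2g+2)$-tuples of distinct complex numbers, with its family of curves $y^2=\prod(x-x_i)$. An abelian \'etale covering of one fibre extends to a family of coverings over a connected finite \'etale cover $T'$ of $T$. Countably many such families contain all abelian \'etale coverings of all fibres. At a very general point of $T'$, every endomorphism of $JC$ comes from the geometric generic fibre. It therefore commutes with a subgroup of finite index of the monodromy group.

The full twist along the arc defining $\gamma$ is a loop in $T$, whose monodromy on $H$ is the square of the Dehn twist along $\gamma$. A suitable power of it lifts to a loop in $T'$ whose monodromy on $C$ is the product of the $M$-th powers of the twists along the $\tilde\gamma$, for some $M>0$. (A priori this holds up to an element of $A$, which disappears in a further power.) By the Picard--Lefschetz formula, the $i$-th power of this loop acts on $L$ as $1\pm iMt_\gamma$. An endomorphism of $JC$ commutes with this operator for some $i>0$, hence with $t_\gamma$.
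\end{proof}

We give $L$ the skew-hermitian form $\langle x,y\rangle=x\cdot\bar y$. The $L_\chi$ are mutually orthogonal, so the form is non-degenerate on each. Let $\gamma_\chi$ be the projection to $L_\chi$ of a component $\tilde\gamma$. It is well defined up to a root of unity. It vanishes if $\chi(\gamma)\neq1$, because $\tilde\gamma$ is invariant under the image of $\gamma$ in $A$. If $f^{-1}(\gamma)$ has $\kappa$ components, then
\begin{equation}\label{transv}
t_\gamma(x)=\kappa\,\langle x,\gamma_\chi\rangle\,\gamma_\chi\qquad\text{for }x\in L_\chi .
\end{equation}
So $t_\gamma$ has rank one on $L_\chi$ if $\gamma_\chi\neq0$, and vanishes there otherwise. Moreover $\langle\gamma_\chi,\gamma_\chi\rangle=0$.

Let $\gamma,\delta$ be symmetric loops with $\chi(\gamma)=\chi(\delta)=1$, meeting transversally at $y_1,\ldots,y_s$. We have
$$\langle\gamma_\chi,\delta_\chi\rangle=\frac1n\sum_{a\in A}\chi(a)^{-1}\,(a\tilde\gamma\cdot\tilde\delta).$$
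Group the intersection points according to their images in $H$. The sum then appears as a non-zero multiple of $\sum_i\pm\chi(\ell_i)$, where $\ell_i$ goes from $y_1$ to $y_i$ along one loop and returns along the other. This gives the following rule.

\begin{itemize}
\item[$(*)$] The number $\langle\gamma_\chi,\delta_\chi\rangle$ is zero if $s=0$. It is non-zero if $s=1$, and also if $s=2$ and $\chi(\ell_2)\neq\pm1$.
\end{itemize}

\begin{Lem}\label{simple}
Let $\chi\in B$ have order $m\geq2$.

a) The classes of the symmetric loops $\gamma$ with $t_\gamma|_{L_\chi}\neq0$ generate the subgroup $\Ker\chi$ of $V$.

b) If $m\geq3$, the $\cA$-module $L_\chi$ is simple.
\end{Lem}

\begin{proof}
The statement is topological, so we may take $W=\{1,\ldots,2g+2\}$ and transform $\chi$ by any orientation-preserving homeomorphism of $(\PP^1,W)$. Let $\gamma_i$ be the symmetric loop over the segment $[i,i+1]$, oriented so that $\gamma_i\cdot\gamma_{i+1}=1$. The classes $\gamma_1,\ldots,\gamma_{2g}$ form a basis of $V$.

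We first put $\chi$ in normal form. Write $\chi(x)=\zeta^{c\cdot x}$, with $\zeta$ a primitive $m$-th root of unity and $c\in V$ a primitive vector. The group $V/2V$ is that of the even subsets of $W$ modulo complement, with $\gamma_i$ corresponding to $\{i,i+1\}$. Represent $c$ by a subset with $l\geq g+1$ elements. Then $l$ is even and $4\leq l\leq 2g$. After permuting $W$, the vector $c$ is congruent modulo $2$ to
$$c_l=\gamma_1+\gamma_3+\cdots+\gamma_{l-1}.$$
By a theorem of A'Campo \cite{AC}, every element of $\mathrm{Sp}(V)$ congruent to the identity modulo $2$ is induced by a braid on $W$. These elements act transitively on the primitive vectors congruent to $c_l$. Indeed $\mathrm{Sp}(V)$ is transitive on primitive vectors, and the stabilizer of $c_l$ maps onto the stabilizer of its class in $\mathrm{Sp}(V/2V)$. We may therefore assume $c=c_l$, that is,
$$\chi(\gamma_l)=\zeta,\qquad \chi(\gamma_i)=1\quad\text{for }i\neq l .$$

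Put $v_i=(\gamma_i)_\chi$. Let $M_0$ be the span of $v_1,\ldots,v_{l-2}$, and $M_1$ that of $v_{l+1},\ldots,v_{2g}$. By $(*)$ these two spaces are orthogonal. The Gram matrix of each list is tridiagonal of even size, with zeros on the diagonal and non-zero entries next to it, so it is invertible. The two lists contain $2g-2$ vectors in all. Hence they form a basis of $L_\chi=M_0\oplus M_1$.

\emph{a)} The loops in question are those with $\gamma_\chi\neq0$, and they lie in $\Ker\chi$. They include the $\gamma_i$ of the two lists. They include $\gamma_{l-1}$, which meets $\gamma_{l-2}$ once. They also include the image of $\gamma_{l-1}$ under the $m$-th power of the Dehn twist along $\gamma_l$: this loop is symmetric, has class $\gamma_{l-1}\pm m\gamma_l$, and still meets $\gamma_{l-2}$ once. These classes generate $\Ker\chi$.

\emph{b)} Let $M\subset L_\chi$ be a non-zero submodule. By \eqref{transv}, $M$ contains every $\gamma_\chi$ to which it is not orthogonal. So it contains one of the basis vectors, and then, going along the chain, all of $M_0$ or all of $M_1$. If $l=2g$, the second list is empty and we are done.

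Suppose $l\leq2g-2$. Consider the arc which goes from $l+1$ to $l-\frac32$ along a semicircle in the upper half-plane, and then to $l+2$ along a semicircle in the lower half-plane. Let $\delta$ be the symmetric loop above it. It is disjoint from $\gamma_1,\gamma_3,\ldots,\gamma_{l-1}$, so $\chi(\delta)=1$. It meets $\gamma_{l+2}$ once, so $\langle\delta_\chi,v_{l+2}\rangle\neq0$. It meets $\gamma_{l-2}$ at the two points above $l-\frac32$. For these we may take as $\ell_2$ the union of one half of $\delta$ with the inverse image of $[l-\frac32,l-1]$. This loop crosses $\gamma_{l-1}$ once and misses $\gamma_1,\gamma_3,\ldots,\gamma_{l-3}$. Hence $\chi(\ell_2)=\zeta^{\pm1}\neq\pm1$, and $\langle\delta_\chi,v_{l-2}\rangle\neq0$ by $(*)$.

Thus $\delta_\chi$ is orthogonal to neither $M_0$ nor $M_1$. It follows that $M$ contains $\delta_\chi$, then $v_{l-2}$ and $v_{l+2}$, and finally all of $L_\chi$.
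\end{proof}

\begin{proof}[Proof of Lemma \ref{endo}]
Any homomorphism $Q_Z\to Q_{Z'}$ has a positive multiple which extends to an endomorphism of $JC$. By Lemma \ref{commute} it is therefore $\cA$-linear on homology. Note also that assertion a) is symmetric in $Z$ and $Z'$.

\emph{Case $|Z|\geq3$.} A non-zero homomorphism $Q_Z\to Q_{Z'}$ yields a non-zero $\cA$-linear map $L_\chi\to L_{\chi'}$, for some generators $\chi$ of $Z$ and $\chi'$ of $Z'$. This map is injective by Lemma \ref{simple}~b), and bijective since the dimensions agree. So the same operators $t_\gamma$ vanish on the two spaces. Lemma \ref{simple}~a) gives $\Ker\chi=\Ker\chi'$, whence $Z=Z'$.

For b), write $H_1(Q_Z,\CC)=\bigoplus S_i\otimes E_i$. Here the $S_i$ are pairwise non-isomorphic simple modules chosen among the $L_\chi$, and the $E_i$ are multiplicity spaces. By Schur's lemma an isogeny $\alpha$ of $Q_Z$ acts as $\bigoplus 1\otimes\alpha_i$, so
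$$\deg\alpha=\Delta^{2g-2},\qquad\text{where }\Delta=\prod\det\alpha_i .$$
Choose $\gamma$ such that $t_\gamma$ has rank one on $L_\chi$ for one generator $\chi$ of $Z$. By Galois conjugation the same holds for all generators. Then $\Delta$ is the determinant of $\alpha$ on $t_\gamma H_1(Q_Z,\QQ)$. It is thus rational, and hence an integer.

\emph{Case $|Z|=|Z'|=2$.} The group $Z$ corresponds to a partition of $W$ into two even subsets $S$ and $W\setminus S$. By \cite{Mum} (p.~346), $Q_Z$ is isogenous to $JH_S\times JH_{W\setminus S}$, where $H_S$ is the double covering of $\PP^1$ branched along $S$. For $|S|=2$ the Jacobian $JH_S$ is zero. For $|S|\geq4$ and $W$ very general, it is classical that $\End(JH_S)=\ZZ$.

The non-zero Jacobians attached to two different subsets $S,S'$ are not isogenous. Otherwise they would be isogenous for all $W$ in a dense open set. If, say, $x\in S\setminus S'$, moving $x$ alone would then give uncountably many non-isomorphic curves $H_S$ with Jacobian isogenous to a fixed abelian variety, which is impossible. This proves a). It also shows that an isogeny of $Q_Z$ acts on each non-zero factor by a rational scalar, so its degree is a square.
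\end{proof}

\section{Two examples}

Theorem \ref{converse} need not hold on any dense Zariski open set. Let $H$ be the curve
$$y^2=x(x-1)(x-\lambda_1)(x-\lambda_2)(x-\lambda_3),$$
and let $B\simeq(\ZZ/2)^2$ be generated by the differences of the Weierstrass points above the $\lambda_i$. By the description just used, $P$ is isogenous to the product of the three elliptic curves $y^2=x(x-1)(x-\lambda_i)$. For a dense set of triples $(\lambda_1,\lambda_2,\lambda_3)$ all three are isogenous to $\CC/\ZZ[\sqrt{-1}]$. Now an abelian variety isogenous to a power of an elliptic curve with complex multiplication is isomorphic to a product of elliptic curves (see \cite{Kani}). For these triples $P$ is therefore a product of Jacobians.

Nor does the theorem extend to all Galois groups. Let $C\to H$ be \'etale with group $S_3=\langle\sigma,\tau\rangle$, where $\sigma^3=\tau^2=1$. Put $X=C/\langle\tau\rangle$, and let $q:C\to X$ and $h:X\to H$ be the projections.

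\begin{Pro}
There is an isomorphism $P\simeq P(X/H)\times P(C/X)$. Moreover:

a) if $g=2$, then $P$ is isomorphic to a product of Jacobians;

b) every hyperelliptic curve of genus $g\geq2$ has an \'etale $S_3$-covering for which $P$ admits a principal polarization.
\end{Pro}

\begin{proof}
The sum of the six elements of $S_3$ equals $(\sigma+\tau)^2+(\sigma+\tau)$, and it vanishes on $P$. So $-(\sigma+\tau)$ is an idempotent of $\End(P)$, and $P$ is the product of its image and its kernel. We have
$$\sigma+\tau=(1+\tau\sigma^{-1})\,\sigma=\sigma\,(1+\sigma^{-1}\tau),$$
and all involutions of $S_3$ are conjugate. Hence $P\simeq(1+\tau)P\times\Ker\big((1+\tau)|_P\big)$. The second factor is connected, being a direct factor, and so equals $P(C/X)$. The first is $q^*P(X/H)$. The kernel of $q^*$ is generated by $h^*\eta$, where $\eta\in JH[2]$ defines $C/\langle\sigma\rangle\to H$. As $\Nm_hh^*\eta=3\eta\neq0$, the map $q^*$ is injective on $P(X/H)$. This proves the first assertion.

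The factor $P(C/X)$ is principally polarized \cite{Mum}, of dimension $3g-3$. The factor $P(X/H)$ has dimension $2g-2$. Since $h$ is not cyclic, $h^*$ is injective. By \eqref{kerpol} the induced polarization $\phi$ of $P(X/H)$ has kernel $h^*(JH[3])$, of order $3^{2g}$.

\emph{a)} For $g=2$ it follows that $\phi$ is three times a principal polarization, as observed in \cite{LO3}. Principally polarized abelian varieties of dimension at most $3$ are products of Jacobians \cite{OU}.

\emph{b)} Let $D\to\PP^1$ be a triple covering simply branched at $2g$ of the points of $W$ and nowhere else, so that $D$ has genus $g-2$. Let $X$ be the normalization of $H\times_{\PP^1}D$. Then $h:X\to H$ is \'etale. It is not cyclic, because the discriminant double covering of $D\to\PP^1$ is not $H$. Take for $C$ its Galois closure.

The involution $j$ of $X$ over $D$ acts as $-1$ on $h^*JH$. Its anti-invariant part has dimension $2g$ in $JX$, hence dimension $g$ in $P(X/H)$. So the endomorphism $\alpha=2-j$ of $P(X/H)$ has degree $3^{2g}$. It kills $h^*(JH[3])$, and therefore $\Ker\alpha=\Ker\phi$. Since $\alpha$ is symmetric for the Rosati involution and has positive eigenvalues, the isomorphism $\phi\circ\alpha^{-1}$ is a principal polarization of $P(X/H)$ (\cite{BL}, \S5.2).
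\end{proof}

\end{document}
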